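\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Reaching the sum-product exponent 5/4 without an incidence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sum-product theorem of Mohammadi and Stevens. More precisely, we prove that a subset $A$ of a field of characteristic $p$ with $|A|\ll p^{2/3}$ satisfies
\[
\max\{|A\pm A|,|AA|\}\gg |A|^{5/4}\quad\text{and}\quad \max\{|A\pm A|,|A/A|\}\gg |A|^{5/4}.
\]
The proof consists of one dimension count and one Wronskian determinant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a field and let $p$ be its characteristic, with the convention that $p=\infty$ in characteristic zero. For $A,B\subseteq\F$ write $A+B=\{a+b: a\in A,\ b\in B\}$; the sets $A-B$, $AB$ and $A/B$ are formed in the same way, omitting zero denominators. The sum-product problem, posed for the integers by Erd\H{o}s and Szemer\'edi \cite{ES}, asks how large $\varepsilon$ can be in the inequality
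\begin{equation}\label{eq:sp}
\max\{|A+A|,|AA|\}\gg |A|^{1+\varepsilon}.
\end{equation}
In positive characteristic the size of $A$ has to be restricted. Indeed, for each $N\le p$, Garaev \cite{Gar} found an $N$-element subset of the prime field $\F_p$ with
\begin{equation}\label{eq:garaev}
\max\{|A+A|,|AA|\}\ll (pN)^{1/2}.
\end{equation}

Over the reals, Elekes \cite{El} obtained $\varepsilon=1/4$ by applying the Szemer\'edi--Trotter theorem to the points of $(A+A)\times AA$ and the lines $y=c(x-b)$, where $b,c\in A$. The study of \eqref{eq:sp} over $\F_p$ began with Bourgain, Katz and Tao \cite{BKT}. For small sets, Roche-Newton, Rudnev and Shkredov \cite{RRS} reached $\varepsilon=1/5$, and Rudnev, Shakan and Shkredov \cite{RSS} reached $\varepsilon=2/9-o(1)$. Mohammadi and Stevens then arrived at Elekes' exponent. They combined the incidence bounds of Rudnev \cite{Rud} and of Stevens and de~Zeeuw \cite{SdZ} with regularisation and estimates for mixed energies.

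\begin{theorem}[Mohammadi, Stevens \cite{MS}]\label{thm:MS}
Suppose that $p\neq2$ and that $A\subseteq\F$ is finite with $|A|\ll p^{1/2}$. For either sign and either operation $*\in\{\times,\div\}$,
\[
\max\{|A\pm A|,|A*A|\}\gtrsim|A|^{5/4}.
\]
\end{theorem}

A second route to Theorem~\ref{thm:MS} opened in 2026, when Lewko \cite{Lew} and, independently, Miao and Xie \cite{MX} proved a Szemer\'edi--Trotter theorem over arbitrary fields. Yu \cite{Yu} explains and compares their proofs, and a two-page proof is announced in \cite{Two}. With this incidence theorem, Elekes' argument applies in $\F$. Lewko also combines the theorem with further additive combinatorics to get $\varepsilon=11/38-o(1)$ for $|A|\le p^{1/3}$.

We prove the following estimate directly.

\begin{theorem}\label{thm:main}
Let $A,B,C\subseteq\F\setminus\{0\}$ each have $n\geq1$ elements. Then
\begin{equation}\label{eq:main}
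|A+B|\,|AC|\geq\tfrac1{10}\min\{n^{5/2},\,pn\}.
\end{equation}
Consequently, every finite $A\subseteq\F$ with $|A|\ll p^{2/3}$ satisfies
\begin{equation}\label{eq:four}
\max\{|A\pm A|,|A*A|\}\gg|A|^{5/4}
\end{equation}
for either sign and either operation $*\in\{\times,\div\}$.
\end{theorem}

This contains Theorem~\ref{thm:MS}, with no logarithmic loss, and \eqref{eq:garaev} shows that the range $|A|\ll p^{2/3}$ cannot be extended. Up to the constant, it is the bound that Elekes' argument extracts from the new incidence theorem; see \cite[Theorem~1.6]{MX}. Our contribution is therefore the proof.

The argument starts with the interpolation step of Miao and Xie, applied to Elekes' lines. The proofs in \cite{Lew,MX} do most of their work after the auxiliary polynomial has been found. They pass to its squarefree part, sort its irreducible factors, apply a form of B\'ezout's theorem to a polynomial and its derivative, and make a separate count of exceptional points or lines. We need none of these steps. The reason is that Elekes' lines form $n$ pencils whose centres $(b,0)$ all lie on the $x$-axis. Restricting the auxiliary polynomial to that axis gives a low-dimensional space of polynomials in one variable, in which most $b\in B$ occur as $n$-fold roots. The degree of the Wronskian of this space then yields \eqref{eq:main}.

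This restriction to the axis is the only idea that we claim as new. It is special to the sum-product configuration and does not prove the general incidence theorem. We have not been able to consult the text of \cite{Two}, so the comparison above is with \cite{Lew} and with \cite{MX} as presented in \cite{Yu}.

\subsection*{Notation}
Both $X\ll Y$ and $Y\gg X$ mean that $X\le KY$ for an absolute constant $K$; the symbol $\gtrsim$ allows in addition a power of $\log|A|$. We write $\deg_{x,y}$ for total degree in $x$ and $y$, and $g^{(j)}$ for the $j$th formal derivative of $g\in\F[x]$. Equations between polynomials are formal identities.

\section{Preliminaries}

We need one lemma. Its proof is the classical Wronskian count of high-order zeros in a space of polynomials. Guruswami and Kopparty \cite{GK} used this count to construct subspace designs, and it appears in recent work on incidences by Pham, Shen, Tran and Xue \cite{PSTX}.

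\begin{lemma}\label{lem:W}
Let $B\subseteq\F$ have $n$ elements, and let $s\le n$ and $d\le p$ be positive integers. Suppose that $f\in\F[x,z]$ is non-zero, that $\deg_xf<d$ and $\deg_zf<s$, and that $(x-b)^n$ divides $f(x,b)$ for every $b\in B$. Then
\[
(n-s)^2<sd.
\]
\end{lemma}

\begin{proof}
Write $f=\sum_{k<s}f_k(x)z^k$. The $\F$-span of the $f_k$ has dimension $r$ with $1\le r\le s$. By elimination it has a basis of monic polynomials $g_1,\dots,g_r$ of degrees $d_1<\dots<d_r<d$. Put
\[
W=\det\big(g_i^{(j)}\big)_{1\le i\le r,\ 0\le j<r}\,,
\]
so that $\deg W<sd$. The coefficient of $x^{d_1+\dots+d_r-\binom r2}$ in $W$ is
\[
\det\big(d_i(d_i-1)\cdots(d_i-j+1)\big)=\det\big(d_i^{\,j}\big)=\prod_{i<k}(d_k-d_i),
\]
by column operations and Vandermonde's formula. Each factor is a positive integer less than $p$, so $W\ne0$.

Since $f\neq0$ and $\deg_zf<s$, we have $f(x,b)\ne0$ for at least $n-s$ elements $b\in B$. For such $b$, write $f(x,b)=\sum_i\lambda_ig_i$ with $\lambda_i\in\F$, and choose $k$ with $\lambda_k\ne0$. Replacing $g_k$ by $f(x,b)$ turns the determinant into $\lambda_kW$. Every entry of the new $k$th row is divisible by $(x-b)^{n-s}$, because fewer than $s$ derivatives are taken. Hence $(x-b)^{n-s}$ divides $W$ for each such $b$, and $(n-s)^2\le\deg W<sd$.
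\end{proof}

\section{An argument of Miao and Xie}

The next proposition adapts the interpolation step of \cite{MX}; see also \cite[Sections~3.1 and~3.2]{Yu}. There the variable $z$ records the slope of a line, whereas here it records where the line meets the $x$-axis. The same bound on degrees in $z$ is used in \cite{Lew}, and a related interpolation is used for list decoding in \cite{BCPZZ}.

\begin{proposition}\label{prop:F}
Let $A,B,C\subseteq\F\setminus\{0\}$ each have $n\geq 1$ elements, let $m=|A+B||AC|$, and let $s\geq4m/n^2$ be an integer. There is a non-zero $F\in\F[x,y,z]$ with $\deg_{x,y}F<sn$ and $\deg_zF<s$ such that
\begin{equation}\label{eq:lines}
F(x+b,\,cx,\,b)=0\qquad\text{for all } b\in B,\ c\in C.
\end{equation}
\end{proposition}

\begin{proof}
The polynomials obeying the two degree bounds form a space of dimension
\[
s\cdot\frac{sn(sn+1)}2>\frac{s^3n^2}{2}\geq2s^2m.
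\]
For each of the $m$ points $(u,v)\in(A+B)\times AC$, we ask that
\begin{equation}\label{eq:contact}
t^s\ \text{ divide }\ F\big(u+t(u-z),\ v+tv,\ z\big)\ \text{ in }\F[t,z].
\end{equation}
In the first two arguments, $z$ occurs only multiplied by $t$. So for $0\le j<s$, the coefficient of $t^j$ is a polynomial in $z$ of degree less than $s+j<2s$. Thus \eqref{eq:contact} amounts to at most $2s^2$ homogeneous linear conditions on $F$. There are at most $2s^2m$ conditions in all, and some $F\ne0$ satisfies them.

Fix $b\in B$ and $c\in C$, and let $g(x)=F(x+b,cx,b)$. For $a\in A$, take $(u,v)=(a+b,ac)$ and $z=b$ in \eqref{eq:contact}. This shows that $t^s$ divides $g(a+at)$, and since $a\ne0$, that $(x-a)^s$ divides $g(x)$. As $|A|=n$ and $\deg g<sn$, it follows that $g=0$.
\end{proof}

\section{Proof of the main theorem}

Let $m=|A+B||AC|$ and $s=\lceil4m/n^2\rceil$, and take $F$ from Proposition~\ref{prop:F}.

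\subsection{Restriction to the axis}
Divide $F$ by the largest power of $y$ that divides it. The degree bounds persist, and so does \eqref{eq:lines}, because $cx$ is a non-zero polynomial. We may therefore assume that
\[
f(x,z):=F(x,0,z)\neq0.
\]
Fix $b\in B$ and regard $F(x,y,b)$ as a polynomial in $y$ over the integral domain $\F[x]$. By \eqref{eq:lines} it vanishes at the $n$ distinct elements $c(x-b)$, $c\in C$. The factor theorem shows that
\[
\prod_{c\in C}\big(y-c(x-b)\big)\quad\text{divides}\quad F(x,y,b)\quad\text{in }\F[x,y].
\]
Setting $y=0$, we find that $(x-b)^n$ divides $f(x,b)$.

\subsection{The calculation}
Since $m\geq n^2$, we have $s\le5m/n^2$. If \eqref{eq:main} were false, this would give
\[
s<\frac{\sqrt n}2\le\frac n2\qquad\text{and}\qquad sn<p.
\]
Lemma~\ref{lem:W} would then apply to $f$ with $d=sn$, so that
\[
\frac{n^2}4<(n-s)^2<s^2n<\frac{n^2}4.
\]
This contradiction proves \eqref{eq:main}.

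\subsection{The four variants and the $p$-constraint}
Now let $A\subseteq\F$ be any finite set with $|A|\ll p^{2/3}$. We may assume that $|A|\geq2$, so that $A'=A\setminus\{0\}$ has $n\geq|A|/2$ elements. The size hypothesis gives $pn\gg n^{5/2}$. Apply \eqref{eq:main} to $A'$, with $B=A'$ or $B=-A'$, and with $C=A'$ or $C=\{a^{-1}:a\in A'\}$. In each of the four cases we obtain
\[
\max\{|A\pm A|,|A*A|\}^2\geq|A'+B|\,|A'C|\gg n^{5/2}\gg|A|^{5/2}.
\]
This is \eqref{eq:four}. Theorem~\ref{thm:main} is proved, and with it Theorem~\ref{thm:MS}. \qed

\end{document}
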